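# A short proof of global weak existence for the fluid–beam problem with possible contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casanova, Grandmont and Hillairet proved that a two-dimensional viscous incompressible fluid coupled to an undamped beam has global weak solutions, regardless of contact between the beam and the bottom. We give a short, self-contained proof. We take the horizontal velocity as the only fluid unknown, solve one system of ordinary differential equations, and pass to one limit. Only textbook results are used. With a small change, the proof also covers a membrane over a two-dimensional fluid and a plate over a three-dimensional fluid.

## 1. Introduction

### 1.1 The theorem

Let $\mathbb T=\mathbb R/L\mathbb Z$. For $g\in C(\mathbb T)$, of any sign, define the open subsets of $\mathbb T\times\mathbb R$
$$F_g=\{0<y<g(x)\},\qquad S_g=\{y>g(x)\}.$$
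Fix $\rho_f,\rho_s,\mu,\alpha>0$ and $\beta\ge0$. The beam height $h=1+\eta$, the velocity $u$ and the stress $\sigma=\mu(\nabla u+\nabla u^{T})-pI$ formally satisfy
$$
\begin{aligned}
&\rho_f(\partial_tu+u\cdot\nabla u)=\operatorname{div}\sigma,\qquad \operatorname{div}u=0\qquad\text{in }F_{h(t)},\\
&\rho_s\partial_t^2h-\beta\partial_x^2h+\alpha\partial_x^4h=-e_2\cdot\sigma N|_{y=h},\qquad N=(-\partial_xh,1),\\
&u|_{y=0}=0,\qquad u|_{y=h}=\partial_th\,e_2,\qquad (h,\partial_th,u)|_{t=0}=(h^0,h^1,u^0).
\end{aligned}
$$
The elastic form and the initial energy are
$$k(g,d)=\int_{\mathbb T}\big(\alpha\,\partial_x^2g\,\partial_x^2d+\beta\,\partial_xg\,\partial_xd\big),\qquad
E_0=\frac{\rho_f}2\int_{F_{h^0}}|u^0|^2+\frac{\rho_s}2\int_{\mathbb T}|h^1|^2+\frac12k(h^0,h^0).$$
As in [CGH], the velocity is extended by $0$ below the bottom and by $\partial_th\,e_2$ above the beam.

**Theorem 1.** *Let $T>0$, $0\le h^0\in H^2(\mathbb T)$, $h^1\in L^2(\mathbb T)$ and $u^0\in L^2(F_{h^0})^2$. There exist*
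$$h\in L^\infty(0,T;H^2(\mathbb T))\cap W^{1,\infty}(0,T;L^2(\mathbb T)),\qquad u\in L^\infty(0,T;L^2_{\rm loc}(\mathbb T\times\mathbb R))^2$$
*with the following properties.*

**(i)** *The height $h$ is continuous, $h\ge0$, $h(0)=h^0$ and $\int_{\mathbb T}\partial_th=0$. The field $u$ is divergence free, vanishes for $y<0$, and equals $\partial_th\,e_2$ for $y>h$. Moreover $\nabla u\in L^2(\{y<h(t,x)\})$, and the trace of $u$ from below on $y=h$ is $\partial_th\,e_2$.*

**(ii)** *For a.e. $t\in(0,T)$,*
$$\frac{\rho_f}2\int_{F_{h(t)}}|u(t)|^2+\frac{\rho_s}2\int_{\mathbb T}|\partial_th(t)|^2+\frac12k(h(t),h(t))+\mu\int_0^t\!\!\int_{F_h}|\nabla u|^2\le E_0 .$$

**(iii)** *For a.e. $t\in(0,T)$, and every divergence-free $w\in C^\infty([0,T]\times\mathbb T\times\mathbb R)^2$ that vanishes for $y<0$ and has the form $d\,e_2$ for $y>h$, with $d$ independent of $y$,*
$$
\begin{aligned}
&\rho_f\int_{F_{h(t)}}u(t)\cdot w(t)+\rho_s\int_{\mathbb T}\partial_th(t)\,d(t)-\rho_f\int_{F_{h^0}}u^0\cdot w(0)-\rho_s\int_{\mathbb T}h^1d(0)\\
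&\quad=\int_0^t\Big[\int_{F_h}\big(\rho_f\,u\cdot\partial_tw+(\rho_f\,u\otimes u-\mu\nabla u):\nabla w\big)+\rho_s\int_{\mathbb T}\partial_th\,\partial_td-k(h,d)\Big].
\end{aligned}
$$

This contains the main theorem of [CGH]. Restrict $u$ to their container $\mathbb T\times(-1,2M)$, where $M\ge\max h$. Then (i) gives the first two items of their definition of a weak solution, (iii) gives the third, and (ii) is their energy inequality. Their test fields vanish near $\{y<0\}$ and are vertical near $S_{h(t)}$. Being divergence free, they are independent of $y$ in $S_{h(t)}$, so they extend to fields allowed in (iii). They also assume $\min h^0>0$ and compatibility conditions on $(u^0,h^1)$, which we do not need.

### 1.2 Previous results

Weak solutions up to the first contact were constructed for this and related models in [CDEG, G, MC, LR]. Grandmont and Hillairet [GH] proved that a *damped* beam never touches the bottom, and deduced the existence of global strong solutions. Casanova, Grandmont and Hillairet [CGH] obtained their theorem from these solutions by letting the damping vanish.

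Recently Liu [L] obtained global strong solutions without contact for the undamped beam, for data $(u^0,h^0,h^1)\in H^1\times H^3\times H^1$. This suggests a second route to the theorem of [CGH], which would also give $h>0$. That route requires a delicate distance estimate, the theory of strong solutions, and then a compactness argument to reach finite-energy data.

In three dimensions, Bukal, Kukavica, Li and Muha exclude contact under additional regularity [BKLM1], and construct contact-free global weak solutions under a restriction on the initial energy [BKLM2]. For compressible fluids, weak solutions allowing contact are constructed in [KMT, T].

### 1.3 What is new

The main contribution is the proof. An admissible pair of fluid and beam velocities is determined by the horizontal fluid velocity, a scalar whose only constraint is to vanish outside the fluid. In this variable the divergence and coupling conditions disappear, and contact points need no separate treatment.

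| Ingredient of [CGH] | Replacement here |
|---|---|
| Global strong solutions and the no-contact theorem of [GH] | An ODE (Step 1) |
| Smooth compatible approximations of the data | A finite linear system (Step 1) |
| Density via stream functions and cut-offs at contact points | The minimum of two translates (Lemma 2(b)) |
| Fractional Sobolev estimates for domain-dependent projectors, auxiliary interfaces from below, and an adapted Aubin–Lions lemma | Rellich's theorem at a fixed time (Lemma 3 and Step 3) |

We use no existence or regularity theorem for the Stokes or Navier–Stokes equations and no change of variables. Since the compactness argument needs only continuity of $h$, it also gives Theorem 4, on membranes and three-dimensional fluids, which to my knowledge is new. Like [CGH], we do not address uniqueness or whether contact occurs.

Several ingredients have known antecedents. Recovering the vertical velocity from incompressibility is standard for the primitive equations [LTW]. Penalization by a large viscosity is used for rigid bodies in [SST]; we apply it to one component only. The term $R_n$ below is a form of the usual skew-symmetrization of convection, as in [CDEG]. The fixed-time compactness argument is in the spirit of [RS].

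## 2. The horizontal velocity

Choose $H>0$ such that $|g|<H$ whenever $g\in H^2(\mathbb T)$, $\int g=\int h^0$ and $k(g,g)\le2E_0$. Let
$$\Omega=\mathbb T\times(0,H),\qquad V=H^1_0(\Omega),\qquad \|v\|_V=\|\nabla v\|_{L^2}.$$
Elements of $V$ are extended by zero. For $v\in V$ define a fluid velocity and a beam velocity by
$$Uv=\Big(v,\,-\int_0^y\partial_xv(x,z)\,dz\Big),\qquad Bv=-\int_0^H\partial_xv(x,z)\,dz .$$
Then $\int_{\mathbb T}Bv=0$. The field $Uv$ is divergence free, vanishes for $y\le0$, and equals $(Bv)e_2$ for $y\ge H$. It is absolutely continuous on almost every vertical line, with $|\partial_yUv|=|\nabla v|$. Cauchy–Schwarz on these lines gives, for every $g\in C(\mathbb T)$,
$$\big\|\sup_y|Uv|\big\|_{L^2(\mathbb T)}\le\sqrt H\,\|v\|_V,\qquad
\big\|(Bv)e_2-Uv|_{y=g}\big\|_{L^2(\mathbb T)}\le\sqrt H\,\|\nabla v\|_{L^2(S_g)}.\tag{1}$$
In particular, $U:V\to L^2(\Omega)^2$ and $B:V\to L^2(\mathbb T)$ are bounded. Integration along vertical lines also shows that
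$$\nabla v=0\ \text{ in }S_g\quad\Longrightarrow\quad Uv=(Bv)e_2\ \text{ and }\ v=0\ \text{ in }S_g.\tag{2}$$

Define
$$
\begin{aligned}
m_g(v,\phi)&=\rho_f\int_{F_g}Uv\cdot U\phi+\rho_s\int_{\mathbb T}Bv\,B\phi,\\
f_g(v,\phi)&=\int_{F_g}(\rho_f\,Uv\otimes Uv-\mu\nabla Uv):\nabla U\phi-k(g,B\phi),\\
\ell(\phi)&=\rho_f\int_{F_{h^0}}u^0\cdot U\phi+\rho_s\int_{\mathbb T}h^1B\phi .
\end{aligned}
$$
If $0\le h<H$, each test field in (iii) satisfies $w=U\varphi$ and $d=B\varphi$ with $\varphi=w_1$. So, when $u=Uv$ and $\partial_th=Bv$, property (iii) reads
$$m_{h(t)}(v(t),\varphi(t))=\ell(\varphi(0))+\int_0^t\big[m_h(v,\partial_t\varphi)+f_h(v,\varphi)\big]\tag{3}$$
for all smooth scalar functions $\varphi$ that vanish for $y<0$ and for $y>h$.

Let $\zeta_r$ be a standard mollifier of radius $r$. Consider the bumps $\zeta_r(\cdot-q)$, with $r\in(0,L/2)$ rational and $q$ in a fixed countable dense subset of $\Omega$. Enumerate those supported in $\Omega$ as $\phi_1,\phi_2,\dots$

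**Lemma 2 (density).**

(a) *Let $h\in C([0,T]\times\mathbb T)$ with $0\le h<H$, and let $Q=\{(t,x,y):0\le t\le T,\ 0<y<h(t,x)\}$. Every smooth $\varphi$ vanishing for $y<0$ and for $y>h$ is a $C^3$-limit of finite sums of products $\theta(t)\phi_j$, with $\theta\in C^\infty([0,T])$ and each product supported in $Q$.*

(b) *Let $g\in C(\mathbb T)$ with $0\le g<H$. Every $v\in V$ vanishing in $S_g$ belongs to the closed span in $V$ of the $\phi_j$ supported in $F_g$.*

*Proof.* (a) Let $Z$ be the complement of $Q$ in $[0,T]\times\mathbb T\times\mathbb R$. By continuity, all derivatives of $\varphi$ vanish on $Z$. By Taylor's formula, those of order at most $3$ are $O(\operatorname{dist}(\cdot,Z)^4)$. Take a cut-off $\chi_\varepsilon$ equal to $0$ within distance $\varepsilon$ of $Z$ and to $1$ beyond distance $3\varepsilon$, with $\|\chi_\varepsilon\|_{C^3}=O(\varepsilon^{-3})$. Then $\chi_\varepsilon\varphi\to\varphi$ in $C^3$, so we may assume that $\varphi$ has compact support in $Q$.

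The spatial convolution $\varphi*\zeta_r$ tends to $\varphi$ in $C^3$ as $r\to0$. It is itself the $C^3$-limit of its Riemann sums $\sum_ic_i\,\varphi(t,q_i)\,\zeta_r(\cdot-q_i)$. For $r<\operatorname{dist}(\operatorname{supp}\varphi,Z)$, these sums have the required form.

(b) By the same Riemann sums, the closed span contains $C_c^\infty(F_g)$. By mollification, it contains every element of $V$ with compact support in $F_g$. Splitting $v=v^+-v^-$, we may assume $v\ge0$. Put
$$v_\varepsilon(x,y)=\min\{v(x,y-\varepsilon),\,v(x,y+\varepsilon)\}.$$
This function vanishes outside the compact set $K_\varepsilon=\{\varepsilon\le y\le g-\varepsilon\}\subset F_g$. The family $v_\varepsilon$ is bounded in $V$ and tends to $v$ in $L^2$, hence weakly in $V$. A closed subspace is weakly closed, which proves (b). ∎

**Lemma 3 (compactness at a fixed time).** *Let $g_n\to g$ in $C(\mathbb T)$ and $v_n\rightharpoonup v$ in $V$. If $\|\nabla Uv_n\|_{L^2(F_{g_n})}$ is bounded, then $\mathbf 1_{F_{g_n}}Uv_n\to\mathbf 1_{F_g}Uv$ strongly in $L^2$.*

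*Proof.* Fix $\varepsilon>0$. For large $n$, the set $F_{g_n}$ contains a fixed neighbourhood of $K_\varepsilon=\{\varepsilon\le y\le g-\varepsilon\}$. Thus $Uv_n\to Uv$ in $L^2(K_\varepsilon)$ by Rellich's theorem. For large $n$, the vertical sections of $(F_{g_n}\cup F_g)\setminus K_\varepsilon$ have length at most $3\varepsilon$. By the first bound in (1), the integrals of $|Uv_n|^2$ and $|Uv|^2$ over this set are at most $C\varepsilon$. Let $n\to\infty$ and then $\varepsilon\to0$. ∎

## 3. Proof of Theorem 1

Constants below do not depend on $n$ or $t$.

### Step 1. An ordinary differential equation

Let
$$V_n=\operatorname{span}(\phi_1,\dots,\phi_n),\qquad m^n_g(v,\phi)=m_g(v,\phi)+\frac1n\int_\Omega v\phi .$$
For every $g$, the form $m_g^n$ is a scalar product on $V_n$. We seek $v_n(t)\in V_n$ and $h_n(t)\in h^0+BV_n$ such that, for all $\phi\in V_n$,
$$\partial_th_n=Bv_n,\qquad
\frac d{dt}m^n_{h_n}(v_n,\phi)=f_{h_n}(v_n,\phi)-n\int_{S_{h_n}}\nabla v_n\cdot\nabla\phi+R_n(\phi),\tag{4}$$
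$$h_n(0)=h^0,\qquad m^n_{h^0}(v_n(0),\phi)=\ell(\phi).\tag{5}$$
Here, with $u_n=Uv_n$ and $N_n=(-\partial_xh_n,1)$,
$$R_n(\phi)=\frac{\rho_f}2\int_{\mathbb T}\big[(\partial_th_n-u_n\cdot N_n)\;u_n\cdot U\phi\big]_{y=h_n}\,dx .$$
We do not require $h_n\ge0$.

For $\phi\in V_n$, the field $U\phi$ is smooth on $\mathbb T\times\mathbb R$ and vanishes for $y\le0$. Hence every integral over $F_{h_n}$ in (4) can be written as $\int_{\mathbb T}\int_{-\infty}^{h_n(x)}$. All terms are therefore smooth functions of the finitely many coordinates of $(h_n,v_n)$, and
$$\frac d{dt}m^n_{h_n}(v_n,\phi)=m^n_{h_n}(\partial_tv_n,\phi)+\rho_f\int_{\mathbb T}\partial_th_n\,[u_n\cdot U\phi]_{y=h_n}.\tag{6}$$
Since $m^n_{h_n}$ is positive definite, (4) is a smooth ODE and (5) determines its initial value. It has a unique maximal solution.

Take $\phi=v_n(t)$ at time $t$. By (6), the left side of the second equation in (4) becomes
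$$\frac12\frac d{dt}\big[m^n_{h_n}(v_n,v_n)\big]+\frac{\rho_f}2\int_{\mathbb T}\partial_th_n\,\big[|u_n|^2\big]_{y=h_n}.$$
By the divergence theorem on $\{y<h_n\}$, the convective term on the right side is
$$\rho_f\int_{F_{h_n}}u_n\otimes u_n:\nabla u_n=\frac{\rho_f}2\int_{\mathbb T}\big[(u_n\cdot N_n)|u_n|^2\big]_{y=h_n}.$$
The difference of these two boundary integrals is exactly $R_n(v_n)$. Thus $E_n'+D_n=0$, where
$$E_n=\frac12m^n_{h_n}(v_n,v_n)+\frac12k(h_n,h_n),\qquad
D_n=\mu\int_{F_{h_n}}|\nabla u_n|^2+n\int_{S_{h_n}}|\nabla v_n|^2 .$$
Taking $\phi=v_n(0)$ in (5) and using Cauchy–Schwarz gives $E_n(0)\le E_0$. Therefore
$$E_n(t)+\int_0^tD_n\le E_0 .\tag{7}$$

The mean of $h_n$ is constant, so (7) bounds $h_n$ in $H^2(\mathbb T)\subset C^1(\mathbb T)$ and gives $|h_n|<H$. It also gives $\|v_n\|_{L^2}^2\le2nE_0$. Hence the solution exists on all of $[0,T]$.

Finally, for each fixed $\phi\in\bigcup_nV_n$,
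$$\|v_n\|_V^2\le CD_n,\qquad \Big|\frac1n\int_\Omega v_n\phi\Big|\le C_\phi\,n^{-1/2},\qquad |R_n(\phi)|\le C_\phi\,n^{-1/2}D_n .\tag{8}$$
The first two bounds are immediate. For the third, write $\partial_th_n-u_n\cdot N_n=((Bv_n)e_2-u_n)\cdot N_n$. Then (1) gives
$$|R_n(\phi)|\le C_\phi\,\|N_n\|_{L^\infty}\,\|\nabla v_n\|_{L^2(S_{h_n})}\,\|v_n\|_V,\tag{9}$$
and $\|\nabla v_n\|^2_{L^2(S_{h_n})}\le D_n/n$.

### Step 2. Weak limits, and proof of (i) and (ii)

By (7) and (8), $h_n$ is bounded in $L^\infty(0,T;H^2)\cap W^{1,\infty}(0,T;L^2)$ and $v_n$ is bounded in $L^2(0,T;V)$. By Arzelà–Ascoli and weak compactness, along a subsequence,
$$h_n\to h\ \text{ uniformly, and weakly-}*\text{ in these two spaces},\qquad v_n\rightharpoonup v\ \text{ in }L^2(0,T;V).$$
Set $u=Uv$. Then $h(0)=h^0$, $\partial_th=Bv$, and $|h|<H$ by the choice of $H$.

The indicators of $F_{h_n}$ and $S_{h_n}$ converge a.e. to those of $F_h$ and $S_h$. Hence, weakly in $L^2((0,T)\times\Omega)$,
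$$\mathbf 1_{F_{h_n}}u_n\rightharpoonup\mathbf 1_{F_h}u,\qquad \mathbf 1_{S_{h_n}}\nabla v_n\rightharpoonup\mathbf 1_{S_h}\nabla v .$$
The second sequence has squared norm at most $E_0/n$, so its limit is zero. By (2), $v=0$ and $u=\partial_th\,e_2$ for $y>h$.

Where $h(t,x)<0$, we have both $u=0$ and $u=\partial_th\,e_2$ for $h<y<0$. So $\partial_th=0$ a.e. on $\{h<0\}$, that is, $\partial_t\min(h,0)=0$. Since $h^0\ge0$, we get $h\ge0$.

The sequence $\mathbf 1_{F_{h_n}}\nabla u_n=\mathbf 1_{\{y<h_n\}}\nabla u_n$ is bounded in $L^2$. Test it against smooth functions with compact support in $\{y<h\}$ or in $\{y>h\}$. Any weak limit equals $\nabla u$ in the first set and $0$ in the second. Thus $\nabla u\in L^2(\{y<h\})$ and
$$\mathbf 1_{F_{h_n}}\nabla u_n\rightharpoonup\mathbf 1_{F_h}\nabla u\quad\text{in }L^2((0,T)\times\Omega).$$
Since $u$ is continuous on almost every vertical line, its trace from below on $y=h$ is $\partial_th\,e_2$. This proves (i).

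For (ii), drop from (7) the two nonnegative terms with coefficients $1/n$ and $n$, and integrate over an arbitrary time interval. The resulting inequality passes to the limit by weak lower semicontinuity. As the interval is arbitrary, (ii) holds for a.e. $t$. Together with (i), it gives $u\in L^\infty(0,T;L^2_{\rm loc})$.

### Step 3. Strong convergence

*The momenta converge for almost every time.* Put
$$I_j=\{t\in[0,T]:\operatorname{supp}\phi_j\subset F_{h(t)}\},\qquad p_{nj}(t)=m^n_{h_n(t)}(v_n(t),\phi_j).$$
By Step 2 and (8), $p_{nj}\rightharpoonup m_h(v,\phi_j)$ in $L^2(0,T)$.

The set $I_j$ is relatively open, so it is a countable union of compact intervals $J$. On each $J$, uniform convergence gives $\operatorname{supp}\phi_j\subset F_{h_n(t)}$ for large $n$. The penalty term in (4) then vanishes, and (7) and (8) give $|p_{nj}'|\le C_j(1+D_n)$ on $J$. So $p_{nj}$ is bounded in $W^{1,1}(J)$, and therefore converges strongly in $L^1(J)$.

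After a diagonal extraction, there is a set $G\subset(0,T)$ of full measure such that
$$p_{nj}(t)\to m_{h(t)}(v(t),\phi_j)\qquad\text{for all }j\text{ and all }t\in G\cap I_j.\tag{10}$$
Removing a null set, we may assume that for $t\in G$ the inequality (ii) holds, $\partial_th(t)=Bv(t)$, and $v(t)\in V$ vanishes in $S_{h(t)}$.

*The momenta determine the velocity.* Let
$$\delta_n(t)=\big\|\mathbf 1_{F_{h_n(t)}}u_n(t)-\mathbf 1_{F_{h(t)}}u(t)\big\|_{L^2(\Omega)} .$$
By (7) and (ii), $\delta_n\le C$ on $G$. We claim that
$$\frac{\delta_n(t)^2}{1+D_n(t)}\to0\qquad\text{for every }t\in G.\tag{11}$$

Suppose this fails at some $t\in G$. Then, along a subsequence, $D_n(t)$ is bounded and $\delta_n(t)\ge c>0$. By (8), we may also assume $v_n(t)\rightharpoonup v_*$ in $V$. Since $\int_{S_{h_n(t)}}|\nabla v_n(t)|^2\le D_n(t)/n\to0$, we find as in Step 2 that $v_*=0$ in $S_{h(t)}$. Moreover $Bv_n(t)\rightharpoonup Bv_*$, and Lemma 3 gives
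$$\mathbf 1_{F_{h_n(t)}}u_n(t)\to\mathbf 1_{F_{h(t)}}Uv_*\quad\text{in }L^2(\Omega).\tag{12}$$
Hence $p_{nj}(t)\to m_{h(t)}(v_*,\phi_j)$ for every $j$.

Let $z=v_*-v(t)$, which vanishes in $S_{h(t)}$. By (10), $m_{h(t)}(z,\phi_j)=0$ for every $\phi_j$ supported in $F_{h(t)}$. The form $m_{h(t)}$ is continuous on $V\times V$, so Lemma 2(b) gives
$$0=m_{h(t)}(z,z)\ge\rho_f\int_\Omega z^2 .$$
Thus $v_*=v(t)$, and (12) contradicts $\delta_n(t)\ge c$. This proves (11).

By Cauchy–Schwarz, (7), (11) and dominated convergence,
$$\Big(\int_0^T\delta_n\Big)^2\le(T+E_0)\int_0^T\frac{\delta_n^2}{1+D_n}\longrightarrow0 .$$
Since $\delta_n\le C$, it follows that
$$\mathbf 1_{F_{h_n}}u_n\to\mathbf 1_{F_h}u\quad\text{strongly in }L^2((0,T)\times\Omega).\tag{13}$$

### Step 4. Proof of (iii)

Fix $t\in G$. Both sides of (3) are linear in $\varphi$ and continuous for the $C^3$ norm. By Lemma 2(a), it suffices to treat $\varphi=\theta\phi_j$ with $\operatorname{supp}\theta\subset I_j$.

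For large $n$, the penalty term in (4) with $\phi=\phi_j$ vanishes on $\operatorname{supp}\theta$. Multiply (4) by $\theta$, integrate, and use (5):
$$\theta(t)p_{nj}(t)=\theta(0)\ell(\phi_j)+\int_0^t\big[\theta'p_{nj}+\theta f_{h_n}(v_n,\phi_j)+\theta R_n(\phi_j)\big].$$
The left side converges by (10) if $t\in I_j$, and is zero otherwise. The term containing $R_n$ tends to $0$ by (7) and (8). The convective term converges by (13). All remaining terms converge by the weak convergences of Step 2 and of $p_{nj}$. The limit is (3), and Theorem 1 is proved. ∎

## 4. Membranes and three-dimensional fluids

Replace $\mathbb T$ by $\mathbb T^\nu$ and $e_2$ by $e_{\nu+1}$, let velocities take values in $\mathbb R^{\nu+1}$, and set
$$k(g,d)=\int_{\mathbb T^\nu}\big(\alpha\,\Delta g\,\Delta d+\beta\,\nabla g\cdot\nabla d\big).$$
The height need no longer be Lipschitz, so the trace on $y=h$ is understood as the limit along almost every vertical line.

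**Theorem 4.** *Theorem 1 also holds in each of the following cases:*

- *$\nu=2$, $\alpha>0$, $\beta\ge0$ (a plate over a three-dimensional fluid);*
- *$\nu=1$, $\alpha=0$, $\beta>0$, with $H^2(\mathbb T)$ replaced by $H^1(\mathbb T)$ (a membrane).*

*Proof.* In both cases the energy space of the height embeds compactly in $C(\mathbb T^\nu)$, and its norm is controlled by $k$ and the mean. So $H$ can be chosen as before.

Take $V=H_0^1(\Omega)^\nu$ and replace $\partial_xv$ by $\operatorname{div}_xv$ in $U$ and $B$. Then $|\partial_yUv|\le\sqrt\nu\,|\nabla v|$, so (1) holds up to a constant and (2) is unchanged. Let the $\phi_j$ be the bumps multiplied by coordinate vectors. Lemma 2, applied to each component, and Lemma 3 hold with the same proofs.

The $C^1$ regularity of $h_n$ was used only in Step 1: to define $R_n$, to apply the divergence theorem, and to bound $N_n$ in (9). Two changes restore these points.

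First, start from a mollification $h_n^0$ of $h^0$. It has the same mean, satisfies $k(h_n^0,h_n^0)\le k(h^0,h^0)$, and tends to $h^0$ uniformly. Extend $u^0$ by zero, and replace $h^0$ by $h^0_n$ both in (5) and in the definition of $\ell$. The resulting functionals satisfy $\ell_n(\phi_j)\to\ell(\phi_j)$. We still have $E_n(0)\le E_0$, and $h_n$ is now smooth.

Second, let
$$\Lambda_n=1+\sup\big\{\|\nabla g\|_{L^\infty}:\ g\in h_n^0+BV_n,\ k(g,g)\le2E_0\big\}.$$
This is finite, because the supremum is over a bounded subset of a finite-dimensional space of smooth functions. Replace the penalty coefficient $n$ by $n\Lambda_n^2$, in (4) and in $D_n$. The derivation of (7) does not depend on this coefficient, so $N_n=(-\nabla h_n,1)$ satisfies $\|N_n\|_{L^\infty}\le\Lambda_n$. Now (9) gives
$$|R_n(\phi)|\le C_\phi\,\Lambda_n\,(n\Lambda_n^2)^{-1/2}D_n=C_\phi\,n^{-1/2}D_n .$$
Thus (7) and (8) hold. Steps 2–4 use neither the dimension nor a bound on the slope of $h_n$, and they apply with $\ell_n$ in place of $\ell$ before the limit is taken. ∎
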